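\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\title[Two-beam neutrino flavor system]{On the Two-Beam Neutrino Flavor System\\ in a Large Periodic Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the outcome of the fast flavor instability of two counterpropagating neutrino beams with any number of flavors. The beams fill a periodic box of length $L$, and the instability is triggered by a random seed of size $\delta$. We prove that if $\delta\to0$ with $\ln(1/\delta)=o(L)$, then the averages of both density matrices over the box and over any time interval much longer than $L$ converge in probability. The limits are given by Kirchhoff's laws on an electrical network made of straight lines, one for each flavor. For two flavors, this proves the empirical rule that the weaker beam reaches flavor equipartition. For any number of flavors, it shows that all angular crossings are removed. For three flavors it also shows that the weaker beam can miss equipartition even though every pair of flavors is unstable. Some lower bound on the seed is necessary: if $\ln(1/\delta)/L\to\infty$, then generically there is no conversion on average.
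\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The two-beam equations and flavor equipartition}
In a dense neutrino gas, forward scattering lets neutrinos moving in different directions exchange flavor. The resulting \emph{fast flavor instability} \cite{Saw} is expected to occur in supernovae and neutron star mergers. Its length scale is far below the resolution of global simulations, so one would like to predict the coarse-grained state that it leaves behind; see the review \cite{Fio}.

The basic model consists of a right-moving and a left-moving beam. They are described by Hermitian $N\times N$ matrices $A(x,t)$ and $B(x,t)$, where $N\ge2$ is the number of flavors, and these satisfy
\begin{equation}\label{e:beam}
A_t+A_x=2\ii[A,B],\qquad B_t-B_x=2\ii[B,A].
\end{equation}
Each pair of constant real diagonal matrices $\alpha=\diag(\alpha_j)$, $\beta=\diag(\beta_j)$ is an equilibrium. It has an \emph{angular crossing} if $(\alpha_j-\alpha_k)(\beta_j-\beta_k)<0$ for some $j,k$, and it is then linearly unstable.

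Simulations in periodic boxes, with continuous distributions of velocities, suggest a simple rule: conversion removes the crossing by bringing its weaker side to \emph{flavor equipartition} \cite{BD,WGLX,ZN}. The rule underlies the prescriptions in \cite{ZN,Xio}, and an approximate prescription for three distinct flavors was proposed in \cite{Liu3}. The closest earlier work is that of Fiorillo and Raffelt \cite{FR}, who studied \eqref{e:beam} for $N=2$. They found numerically that the weaker beam reaches equipartition, and stressed that the rule had only empirical support. They explained it within the quasi-linear approximation, which is suited to weak instabilities; see also \cite{FRq}. For beams of equal strength that approximation fails, and they observed a small deviation from equipartition. In small boxes, or with a single excited wave, the motion is instead periodic \cite{Liu2,FRs}. We know of no rigorous derivation of the rule, and of no exact formula for three distinct flavors.

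In this paper we compute the averaged state of \eqref{e:beam} for every $N$ and every equilibrium, however strong the instability. No closure or ergodic hypothesis is used. The averages are encoded by a harmonic function on a spectral curve. In a large box the seed creates many branch points along certain circles, and these force the values of the function on different sheets to agree there. The limiting problem is an electrical network.

Several ingredients have well-known origins. The system \eqref{e:beam} is the principal chiral field, and its Lax pair is due to Zakharov and Mikhailov \cite{ZM}; see also \cite{FaR}. Expressing averages through normalized differentials on a spectral curve goes back to \cite{FFM,Kri}. The subharmonicity of growth rates in a spectral parameter was exploited in \cite{CS,Her}. For the focusing nonlinear Schr\"odinger equation, the opening of double points by a small seed is analyzed in \cite{GS}, and noise-induced modulational instability has been modeled by a soliton condensate \cite{Gel,ET}. That many tiny holes can impose a Dirichlet condition is the ``crushed ice'' effect \cite{RT}.

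\begin{remark}[On notation]
We write $\HH$ for the open upper half-plane and $\|\cdot\|$ for the operator norm. The sum of the $m$ largest eigenvalues of a Hermitian matrix $H$ is $S_m(H)$. Constants $C,c>0$ may depend on $\alpha$, $\beta$, the law of the seed and a fixed compact subset of $\HH$, but never on $\delta$, $L$ or $T$. Standard facts about subharmonic functions can be found in \cite{Ran}.
\end{remark}

\subsection{Assumptions and averages}
Let $L$ be a positive integer and let $0<\delta<1$. We consider $L$-periodic solutions with
\begin{equation}\label{e:data}
A(x,0)=\alpha+\delta\varphi(x-n)X_n,\qquad B(x,0)=\beta+\delta\varphi(x-n)Y_n,\qquad n\le x\le n+1,
\end{equation}
for $n=0,\dots,L-1$. Let $\V$ be the real vector space of Hermitian matrices with zero diagonal.

\begin{assumption}[The seed]\label{a:seed}
The function $\varphi$ is real, of class $C^1$ and supported in $(0,1)$, with $|\varphi|\le1$ and $\int\varphi\neq0$. The pairs $(X_n,Y_n)\in\V\times\V$ are independent and identically distributed, with $\|X_n\|,\|Y_n\|\le1$. Their law dominates a positive multiple of Lebesgue measure on a neighborhood of the origin.
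\end{assumption}

The matrix $A$ evolves by unitary conjugation along the lines $x-t=\text{const}$, and so does $B$ along $x+t=\text{const}$. Hence the solution is global and of class $C^1$, and
\[
\|A\|,\|B\|\le K:=\|\alpha\|+\|\beta\|+1 .
\]
The spatial means of $\tr B$ and of $A+B$ are conserved. The first equals $\tr\beta$. We denote the second by $Q$, so that $Q=\alpha+\beta+O(\delta)$. The quantities of interest are
\[
\langle B\rangle:=\frac1{LT}\int_{t_0}^{t_0+T}\!\!\int_0^LB(x,t)\dd x\dd t
\]
and the corresponding average $\langle A\rangle=Q-\langle B\rangle$.

\subsection{Integrability and spectral representation of the averages}
For $\zeta\neq0$ put
\[
a=\ii(1-\zeta),\qquad b=a/\zeta,\qquad s=|\zeta|^2,\qquad y=\operatorname{Im}\zeta/|\zeta|^2 .
\]
Then $\operatorname{Re}a=sy$ and $\operatorname{Re}b=y$ are positive harmonic functions on $\HH$. The sets
\[
\K_\epsilon:=\{\zeta\in\HH:\min(y,sy)\ge\epsilon\}
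\]
are compact and exhaust $\HH$ as $\epsilon\downarrow0$. Since $\ii(a-b)+ab=0$, the system \eqref{e:beam} makes the equations
\begin{equation}\label{e:lax}
\Psi_x=(aA+bB)\Psi,\qquad \Psi_t=(-aA+bB)\Psi
\end{equation}
compatible. We normalize by $\Psi(0,0)=I$. The monodromy matrices $M(x,t)=\Psi(x+L,t)\Psi(x,t)^{-1}$ are all conjugate. Their eigenvalues $\rho_1(\zeta),\dots,\rho_N(\zeta)$ are the \emph{multipliers}. We use the discriminant and its normalized modulus,
\[
d:=\prod_{j<k}(\rho_j-\rho_k)^2,\qquad
\D:=\prod_{j<k}\frac{|\rho_j-\rho_k|^2}{\max(|\rho_j|,|\rho_k|)^2}.
\]
Each factor of $\D$ is at most $4$.

When $d\not\equiv0$, let $\Gamma$ be the Riemann surface of the multipliers. It is an $N$-sheeted branched cover of $\HH$, possibly disconnected. The function $h:=L^{-1}\ln|\rho|$ is harmonic on $\Gamma$, and $|h|\le K(1+s)y$ by \eqref{e:lax}. For the equilibrium, the multipliers are $\ee^{L\theta_j}$, where
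\[
\theta_j:=a\alpha_j+b\beta_j,\qquad \operatorname{Re}\theta_j=y\,\ell_j(s),\qquad \ell_j(s):=\alpha_js+\beta_j .
\]
We write $\Theta=\diag(\theta_j)$.

\begin{lemma}[Location of the multipliers]\label{l:loc}
Every multiplier has the form $\ee^{L\lambda}$ with $|\lambda-\theta_j|\le\delta(|a|+|b|)$ for some $j$. If the numbers $L^{-1}\ln|\rho_j|$ and the numbers $y\ell_j(s)$ are both listed in decreasing order, then corresponding terms differ by at most $2N\delta(|a|+|b|)$.
\end{lemma}
\begin{proof}
A multiplier $\ee^{L\lambda}$ gives a solution $\ee^{\lambda x}p(x)$ at $t=0$ with $p$ periodic. Thus $-\lambda$ is an eigenvalue of a perturbation, of norm at most $\delta(|a|+|b|)$, of $\partial_x-\Theta$ on periodic $L^2$. The latter operator is normal with eigenvalues $2\pi\ii n/L-\theta_j$, which proves the first claim.

Now decrease $\delta$ continuously to zero. Each component of the union of the intervals of radius $\delta(|a|+|b|)$ about the points $y\ell_j(s)$ keeps the same number of values $L^{-1}\ln|\rho_j|$. This proves the second claim.
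\end{proof}

\begin{lemma}\label{l:u}
If $d\not\equiv0$, there is a harmonic function $u$ on $\Gamma$ with $|u|\le Ky$ and $|h-u|\le Ksy$.
\end{lemma}
\begin{proof}
The subharmonic function $\max(-Ky,h-Ksy)$ lies below the superharmonic function $\min(Ky,h+Ksy)$, because $|h|\le K(1+s)y$. Perron's method gives a harmonic function between them.
\end{proof}

We fix such a function $u$. It depends only on the conserved multipliers, yet it controls the averages.

\begin{theorem}\label{t:rec}
Let $w_1,\dots,w_N$ be Lipschitz functions on $[0,\infty)$ with $\sum_jw_j(1)=\tr\beta$, and with $w_j(1)=w_k(1)$ whenever $\ell_j(1)=\ell_k(1)$. Consider a sequence of data \eqref{e:data} with $d\not\equiv0$, and of intervals $[t_0,t_0+T]$, such that $\delta\to0$ and $T/L\to\infty$. Suppose that for almost every $\zeta\in\HH$:
\begin{enumerate}
\item[(a)] $T^{-1}\ln\D(\zeta)\to0$;
\item[(b)] the points $p_1,\dots,p_N\in\Gamma$ over $\zeta$ can be numbered so that $h(p_j)\to y\ell_j(s)$ and $u(p_j)\to yw_j(s)$.
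\end{enumerate}
Then $\langle B\rangle\to\diag(w_j(1))$.
\end{theorem}
The proof is in Appendix~\ref{s:rec}.

\subsection{Precise definition of the limiting state}
Draw the graphs of $\ell_1,\dots,\ell_N$ over $s\ge0$. Two distinct lines meet at some $s>0$ exactly when the corresponding flavors have an angular crossing. Regard each line as a wire with resistance $\dd s$, and solder the wires together wherever they meet. Hold the end $s=0$ of the $j$th wire at the voltage $\beta_j$, and leave the other end insulated.

\begin{definition}[Voltages]\label{d:w}
The \emph{voltages} are continuous piecewise affine functions $w_1,\dots,w_N$ on $[0,\infty)$ such that:
\begin{enumerate}
\item[(i)] $w_j(0)=\beta_j$, and $w_j$ is constant for large $s$;
\item[(ii)] $w_j(s)=w_k(s)$ whenever $s>0$ and $\ell_j(s)=\ell_k(s)$;
\item[(iii)] for every $s_*>0$ and $c\in\R$, the sum of the $w_j$ over $\{j:\ell_j(s_*)=c\}$ is affine near $s_*$.
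\end{enumerate}
The \emph{limiting state} is $B^*:=\diag(w_j(1))$, $A^*:=\alpha+\beta-B^*$.
\end{definition}

Condition (iii) is Kirchhoff's current law. It makes $\sum_jw_j$ affine, so this sum equals $\tr\beta$ by (i).

\begin{lemma}\label{l:net}
The voltages exist and are unique. If $\ell_j(1)\ge\ell_k(1)$, then $A^*_{jj}\ge A^*_{kk}$ and $B^*_{jj}\ge B^*_{kk}$.
\end{lemma}
The proof is in Appendix~\ref{s:net}.

\subsection{Results}
\begin{theorem}[Averages for a random seed]\label{t:main}
Let $\alpha,\beta$ be real diagonal matrices, and let Assumption~\ref{a:seed} hold. For every $\varepsilon>0$ there is $\kappa>0$ with the following property. If
\[
\delta\le\kappa\qquad\text{and}\qquad\ln(1/\delta)\le\kappa L,
\]
then with probability at least $1-\varepsilon$,
\[
\|\langle A\rangle-A^*\|+\|\langle B\rangle-B^*\|\le\varepsilon\qquad\text{for all $t_0\in\R$ and all $T\ge L/\kappa$.}
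\]
\end{theorem}

There is no upper bound on $L$. In particular, one may let $L\to\infty$ with a small seed of fixed size. The limit does not depend on the law of the seed.

\begin{corollary}[Equipartition of the weaker beam]\label{c:equi}
Suppose that $N=2$, or more generally that $\alpha_2=\dots=\alpha_N$ and $\beta_2=\dots=\beta_N$. Suppose also that $(\alpha_1-\alpha_2)(\beta_1-\beta_2)<0$. Then
\[
B^*=\frac{\tr\beta}{N}I\quad\text{if }|\beta_1-\beta_2|\le|\alpha_1-\alpha_2|,\qquad
A^*=\frac{\tr\alpha}{N}I\quad\text{if }|\alpha_1-\alpha_2|\le|\beta_1-\beta_2|.
\]
\end{corollary}
\begin{proof}
All the lines meet at $s_*=|\beta_1-\beta_2|/|\alpha_1-\alpha_2|$. Each $w_j$ is affine on $[0,s_*]$ and equals $\tr\beta/N$ on $[s_*,\infty)$. This settles the case $s_*\le1$. For $s\le s_*$ we have $\ell_j(s)-w_j(s)=s\tr\alpha/N$, since both sides are affine and agree at $0$ and at $s_*$. This settles the case $s_*\ge1$.
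\end{proof}

Beams of equal strength therefore both reach equipartition. The deviation seen in \cite{FR}, at a finite box size, seed and running time, does not survive in the limit of Theorem~\ref{t:main}. The next statement is immediate from Lemma~\ref{l:net}.

\begin{corollary}[Removal of all crossings]
For every $N$, $\alpha$ and $\beta$, the limiting state has no angular crossing.
\end{corollary}

For three distinct flavors, the limit is not found by equalizing the weaker beam.

\begin{corollary}[Failure of three-flavor equipartition]
Let $\alpha=\diag(8,4,0)$ and $\beta=\diag(0,1,4)$. Every pair of flavors has a crossing, and $B$ is the weaker beam for every pair. Nevertheless
\[
B^*=\tfrac1{26}\diag(48,41,41).
\]
\end{corollary}
\begin{proof}
The lines meet at $s=\frac14,\frac12,\frac34$. The values
\[
w_1(\tfrac14)=w_2(\tfrac14)=\tfrac{27}{26},\qquad
w_1(\tfrac12)=w_3(\tfrac12)=\tfrac{48}{26},\qquad
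w_2(\tfrac34)=w_3(\tfrac34)=\tfrac{41}{26}
\]
satisfy the current law at all three points.
\end{proof}

Our last result shows that the lower bound on $\delta$ cannot be dropped. In particular, the limits $\delta\to0$ and $L\to\infty$ do not commute.

\begin{theorem}[Averages for an extremely weak seed]\label{t:weak}
Suppose that the numbers $\alpha_j+\beta_j$ are distinct. For every $\varepsilon>0$ there is $\kappa>0$ such that, if $\ln(1/\delta)\ge L/\kappa$, then every realization of the seed satisfies
\[
\|\langle A\rangle-\alpha\|+\|\langle B\rangle-\beta\|\le\varepsilon\qquad\text{for all $t_0\in\R$ and all $T\ge L/\kappa$.}
\]
\end{theorem}

\begin{remark}[On scope]
The theorems concern time averages. We do not prove that the spatial means are close to $A^*$ and $B^*$ at individual times, and we do not treat the crossover in which $\ln(1/\delta)$ is comparable to $L$. The proofs use the Lax pair, so they do not apply to a continuous distribution of velocities.
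\end{remark}

Theorem~\ref{t:main} is proved in Section~\ref{s:random} and Theorem~\ref{t:weak} in Section~\ref{s:weak}.

\section{Analysis for a random seed}\label{s:random}

\subsection{A bound on the discriminant}
Randomness is used only to show that $\D$ is rarely small. For an invertible matrix $Z$, let $\D(Z)$ be the normalized discriminant of its eigenvalues. Put $\gamma:=1/(2N^2)$.

\begin{lemma}\label{l:gauss}
Let $W$ have independent standard complex Gaussian entries. Then $\mathbb{E}\,\D(WM_0)^{-1-\gamma}\le C_N$ for every invertible matrix $M_0$, where $C_N$ depends only on $N$.
\end{lemma}
This is proved in Appendix~\ref{s:gauss}.

Let $\hat\varphi(z)=\int\varphi(x)\ee^{-zx}\dd x$, and let $\NN$ be the set of $\zeta\in\HH$ at which $\hat\varphi(\theta_j-\theta_k)=0$ for some $j\neq k$. The function $\hat\varphi$ is entire, $\hat\varphi(0)\ne0$, and each $\theta_j-\theta_k$ is either nonconstant or identically zero. So $\NN$ meets every compact subset of $\HH$ in a finite set.

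\begin{lemma}\label{l:prob}
Let $\K\subset\HH\setminus\NN$ be compact. As $\delta\to0$ and $L\to\infty$, with probability tending to one,
\[
\int_\K\D^{-1-\gamma}\le L\,\delta^{-4N^2},
\]
where the integral is taken with respect to area.
\end{lemma}
\begin{proof}
Fix $\zeta_0\in\K$. We first show that three consecutive cells can randomize the monodromy matrix for $\zeta$ near $\zeta_0$.

Write the transfer matrix across three cells as $W=\ee^{3\Theta}\widetilde W$. Then $\widetilde W$ is the transfer matrix of $\delta\varphi\,\ee^{-x\Theta}(aX+bY)\ee^{x\Theta}$, and $\det\widetilde W=1$. The Dyson series and the Baker--Campbell--Hausdorff formula give
\[
\ln\widetilde W=\delta\sum_{i=1}^3Z_i+\delta^2\Big(\tfrac12\sum_{i>i'}[Z_i,Z_{i'}]+\sum_{i=1}^3q_i\Big)+O(\delta^3).
\]
Here $q_i$ is quadratic in the variables $(X,Y)$ of the $i$th cell, and
\[
(Z_i)_{jk}=\ee^{-(i-1)(\theta_j-\theta_k)}\,\hat\varphi(\theta_j-\theta_k)\,b\,(\zeta X+Y)_{jk}.
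\]
Since $\zeta$ is not real and $\zeta\notin\NN$, the map $(X,Y)\mapsto Z_i$ is a real-linear isomorphism from $\V\times\V$ onto the complex matrices with zero diagonal.

Let $\Phi$ be the trace-free matrix obtained from $\ln\widetilde W$ by dividing its off-diagonal part by $\delta$ and its diagonal part by $\delta^2$. It is smooth in $\delta$, $\zeta$ and the seed, up to and including $\delta=0$. Take $\delta=0$, $\zeta=\zeta_0$, and a point $(Z_1,Z_2,Z_3)=(0,Z_2,0)$ at which $Z_2$ is small and has no zero off-diagonal entry. We compute two derivatives of $\Phi$ there.
\begin{itemize}
\item In the direction $(Z,0,0)$, the derivative has off-diagonal part $Z$.
\item In the direction $(Z,0,-Z)$, the derivative is the diagonal part of $[Z_2,Z]$, which can be any trace-free diagonal matrix.
\end{itemize}
So $\Phi$ is a submersion at this point. By the implicit function theorem, there are a small ball $\mathcal B\subset(\V\times\V)^3$ about the point and a disk $D$ about $\zeta_0$ with the following property. If the three cells are uniformly distributed on $\mathcal B$, then $\Phi$ has a bounded density, uniformly for $\zeta\in D$ and small $\delta$.

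In that case, let $z$ be independent and uniform on $|z|\le\frac12$. The matrix $\ee^zW$ lies in a fixed compact set and has density at most $C\delta^{-4N^2}$. Since $\D$ is unchanged by scalar multiplication, Lemma~\ref{l:gauss} gives
\begin{equation}\label{e:cell}
\mathbb{E}\,\D(WM_0)^{-1-\gamma}\le C\delta^{-4N^2}\qquad\text{for all $\zeta\in D$ and all invertible $M_0$.}
\end{equation}

By Assumption~\ref{a:seed}, the law of three cells is a mixture in which the uniform law on $\mathcal B$ has some weight $p>0$. Generate $\lfloor L/3\rfloor$ disjoint triples by independent coin tosses between the two parts of the mixture. Except with probability $(1-p)^{\lfloor L/3\rfloor}$, some toss selects the uniform law. Condition on the tosses and on all cells outside the first such triple. The monodromy matrix is then conjugate to $WM_0$ with $M_0$ fixed, so \eqref{e:cell} applies. Integrate over $D$, cover $\K$ by finitely many such disks, and use Markov's inequality.
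\end{proof}

Suppose now that Theorem~\ref{t:main} fails for some $\varepsilon$. Apply Lemma~\ref{l:prob} to an exhaustion of $\HH\setminus\NN$ and use a diagonal argument. We obtain a deterministic sequence of data and time intervals with
\[
\delta\to0,\qquad L\to\infty,\qquad T/L\to\infty,
\]
along which the error in Theorem~\ref{t:main} exceeds $\varepsilon$, and
\begin{equation}\label{e:ND}
\int_\K\D^{-1-\gamma}\le\ee^{o(L)}\qquad\text{for every compact $\K\subset\HH\setminus\NN$.}
\end{equation}
In particular $d\not\equiv0$. For the rest of this section, limits and the word ``eventually'' refer to this sequence.

\subsection{Nearly equal multipliers}
The bound \eqref{e:ND} implies that two multipliers can be exponentially close only near a branch point that joins their sheets.

\begin{lemma}\label{l:close}
Let $\K\subset\HH\setminus\NN$ be compact and let $\epsilon,\eta>0$. Eventually the following holds. If $p,p'\in\Gamma$ lie over the same point of $\K$ and $|\rho(p)/\rho(p')-1|<\ee^{-\epsilon L}$, then $|u(p)-u(p')|\le\eta$.
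\end{lemma}
\begin{proof}
Let $\zeta_0$ be the point below $p\ne p'$. By continuity, after enlarging $\K$ slightly, we may assume $d(\zeta_0)\neq0$. The letter $\Lambda$ denotes positive quantities, changing from line to line, with $\ln\Lambda=o(L)$ uniformly in $\zeta_0$.

By Lemma~\ref{l:loc}, the ordered moduli of the multipliers vary by a factor of at most $\ee^{C(1+\delta L)}\le\Lambda$ on the disk $|\zeta-\zeta_0|\le1/L$. Hence a constant multiple $\tilde d$ of $d$ satisfies
\[
\Lambda^{-1}\D\le|\tilde d|\le\Lambda\D
\]
on this disk. It follows that $|\tilde d(\zeta_0)|\le\Lambda\ee^{-2\epsilon L}$. By Cauchy's estimates, $|\tilde d''|\le\Lambda$ on the disk of half the radius.

Put $\tau=|\tilde d'(\zeta_0)|+\ee^{-\epsilon L}$. If $\tau\le1/(2L)$, then $|\tilde d|\le\Lambda\tau^2$ on $|\zeta-\zeta_0|\le\tau$. So \eqref{e:ND} gives $\tau^2(\Lambda\tau^2)^{-1-\gamma}\le\Lambda$, that is, $\tau\ge\Lambda^{-1}$. Whether or not $\tau\le1/(2L)$, we conclude that $|\tilde d'(\zeta_0)|\ge\Lambda^{-1}$.

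Consequently there is a radius $r\le1/(4L)$, with $r\ge\Lambda^{-1}$, such that $\tilde d$ has exactly one zero $\zeta_1$ in $|\zeta-\zeta_0|\le2r$. This zero is simple, and
\begin{equation}\label{e:zero}
|\zeta_1-\zeta_0|\le\Lambda\ee^{-2\epsilon L},\qquad \D(\zeta_0)\ge\Lambda^{-1}|\zeta_1-\zeta_0|.
\end{equation}

At a simple zero of the discriminant exactly two multipliers coincide, say $\rho_1$ and $\rho_2$, and they are joined by a square-root branch point. The function $(\rho_1-\rho_2)^2/(\rho_1\rho_2)$ is holomorphic on $|\zeta-\zeta_1|<r$ and vanishes at $\zeta_1$. It is bounded by $\Lambda$, because by Lemma~\ref{l:loc} a continuous branch of $h$ varies by at most $C(\delta+1/L)$ on this disk. By the Schwarz lemma, the factor of $\D(\zeta_0)$ belonging to this pair is at most $\Lambda|\zeta_1-\zeta_0|$. By \eqref{e:zero}, every other factor is then at least $\Lambda^{-1}$.

Thus $p$ and $p'$ lie on the two sheets joined at $\zeta_1$. In the coordinate $(\zeta-\zeta_1)^{1/2}$, the function $u$ is bounded and harmonic on a disk of radius $r^{1/2}$. Therefore
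\[
|u(p)-u(p')|\le C\big(|\zeta_1-\zeta_0|/r\big)^{1/2}\to0.\qedhere
\]
\end{proof}

\subsection{Matching conditions on the crossing circles}
Call $\{\zeta\in\HH:|\zeta|^2=s_*\}$ a \emph{crossing circle} if two distinct lines meet at $s_*>0$. Let $\Omega$ be the complement of these circles in $\HH$. Over a compact subset of $\Omega$, Lemma~\ref{l:loc} eventually assigns a line $\ell_{j(p)}$ to each $p\in\Gamma$, in a locally constant way, so that
\[
h(p)=y\ell_{j(p)}(s)+O(\delta).
\]
A line shared by several flavors is assigned to the same number of sheets.

Fix a point $\zeta_*$ on a crossing circle, and a class $J=\{j:\ell_j(s_*)=c\}$. Over a fixed small neighborhood of $\zeta_*$, the same lemma separates off a cover $\Gamma_J\subset\Gamma$ with $|J|$ sheets, on which $h$ is close to $yc$. Let $\osc_J(\zeta)$ be the largest difference between values of $u$ at points of $\Gamma_J$ over $\zeta$. This is a bounded subharmonic function. We use the conformal coordinates $(\xi,\vartheta)$ given by $\zeta=\sqrt{s_*}\,\ee^{\xi+\ii\vartheta}$.

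\begin{lemma}\label{l:tie}
Suppose that $\zeta_*\notin\NN$ and that $J$ contains two distinct lines. Then
\[
\limsup\,\osc_J(\zeta)^2\le C|\xi|
\]
for all $\zeta$ near $\zeta_*$ with $\xi\neq0$.
\end{lemma}
\begin{proof}
Work over a small fixed square about $\zeta_*$ whose closure avoids $\NN$ and the other crossing circles. Let $\Gamma_2$ be the Riemann surface of ordered pairs $(p,p')$ of distinct sheets of $\Gamma_J$. All integrals and $L^2$ norms below are taken over $\Gamma_2$. Define
\[
g:=u(p)-u(p'),\qquad
Z:=\frac1L\ln\frac{|\rho(p)-\rho(p')|}{|\rho(p)\rho(p')|^{1/2}},\qquad
f:=(|g|-\eta)_+ ,
\]
where $\eta>0$ is fixed. The function $g$ is bounded and harmonic, and $Z$ is harmonic except where $\rho(p)=\rho(p')$. By Lemma~\ref{l:close}, applied with $\eta/2$ and arbitrarily small $\epsilon$, the function $Z$ is eventually harmonic near the support of $f$, and
\begin{equation}\label{e:Z}
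Z=\tfrac12|h(p)-h(p')|+o(1)\qquad\text{uniformly on the support of $f$.}
\end{equation}

We use Caccioppoli's inequality: $\|\psi\nabla v\|_2\le2\|v\nabla\psi\|_2$ if $\psi$ is Lipschitz with compact support and $v$ is harmonic near that support. With $v=g$ and a fixed cutoff, it bounds $\|\nabla f\|_2$ by a constant over a slightly smaller square.

Let $r>0$ be small and put $\chi=\chi_1(\xi)\chi_2(\vartheta)$. Here $\chi_1$ equals $1$ for $|\xi|\le r$, vanishes for $|\xi|\ge2r$, and is affine in between. The function $\chi_2$ is a fixed smooth cutoff equal to $1$ near $\vartheta_*=\arg\zeta_*$. In what follows $C$ is independent of $r$ and $\eta$, and $o(1)$ is taken with $r$ and $\eta$ fixed.

By \eqref{e:Z} and Lemma~\ref{l:loc}, we have $|Z|\le Cr+o(1)$ on the support of $\chi f$. Also $\|\nabla(\chi f)\|_2\le Cr^{-1/2}$. Hence
\[
\|\chi f\nabla Z\|_2\le C\sqrt r+o(1).
\]
Since $Z$ is harmonic near the support of $\chi f$,
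\[
0=\int\nabla Z\cdot\nabla(\chi^2f^2)
=\int f^2\chi_2^2\,\partial_\xi Z\,\partial_\xi(\chi_1^2)
+2\int\chi f\nabla Z\cdot(\chi\nabla f+f\chi_1\nabla\chi_2).
\]
The Cauchy--Schwarz inequality applied to the last term gives
\begin{equation}\label{e:flux}
\Big|\int f^2\chi_2^2\,\partial_\xi Z\,\partial_\xi(\chi_1^2)\Big|\le C\sqrt r+o(1).
\end{equation}

The integrand in \eqref{e:flux} is supported in $r\le|\xi|\le2r$. Over $r/2<|\xi|<3r$, the points $p,p'$ are assigned to lines $\ell_j,\ell_k$. The function
\[
Z_0:=\tfrac12y|\ell_j(s)-\ell_k(s)|=\sqrt{s_*}\,|\alpha_j-\alpha_k|\,\sin\vartheta\,|\sinh\xi|
\]
is harmonic there, and $Z-Z_0=o(1)$ on the support of $f$. Apply Caccioppoli's inequality with $v=Z-Z_0$ and with $\psi$ equal to $f$ times a cutoff to this region. It shows that $Z$ may be replaced by $Z_0$ in \eqref{e:flux}.

After this replacement the integrand is nonpositive. If the two lines are distinct, then $\alpha_j\neq\alpha_k$, and the integrand is at most $-cf^2\chi_2^2/r$ for $r\le|\xi|\le3r/2$. Any two sheets on the same line can be compared through a third sheet on a different line. So, letting $\eta\to0$, we obtain
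\begin{equation}\label{e:strip}
\limsup\frac1r\iint_{r\le|\xi|\le3r/2}\osc_J^2\,\chi_2^2\dd\xi\dd\vartheta\le C\sqrt r .
\end{equation}

Finally, fix $\zeta$ near $\zeta_*$ with, say, $\xi>0$, and take $r<\xi/3$. Bound the subharmonic function $\osc_J^2$ by its Poisson integral in a rectangle on which $\chi_2=1$. Take one side of the rectangle at $\xi=r'\in[r,3r/2]$, and keep the other three sides fixed. Seen from $\zeta$, harmonic measure has density at most $C/\xi$ on the first side, and total mass at most $C\xi$ on the others. Averaging over $r'$ and using \eqref{e:strip} gives
\[
\limsup\,\osc_J(\zeta)^2\le C\sqrt r/\xi+C\xi .
\]
Now let $r\to0$.
\end{proof}

\subsection{Identification of the limit}
Let $w_j$ be the voltages. Over $\Omega$ define
\[
e(p):=u(p)-y\,w_{j(p)}(s).
\]
The voltages are affine between crossings, and $y$ and $sy$ are harmonic. So $e$ is harmonic.

\begin{lemma}\label{l:limit}
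For every $\zeta\in\Omega$, the values of $e$ over $\zeta$ tend to zero.
\end{lemma}
\begin{proof}
Let $E$ be the upper semicontinuous regularization of $\limsup\max_pe(p)$, where the maximum is over the points above $\zeta$. It is subharmonic on $\Omega$. Extend it to the crossing circles by taking upper limits from $\Omega$. We show that $E\le0$; the same argument applies to $-e$.

We have $|w_j|\le C$ and $|w_j-\beta_j|\le Cs$. Together with Lemmas~\ref{l:loc} and \ref{l:u}, this gives
\begin{equation}\label{e:decay}
E\le C\min(y,sy).
\end{equation}
Suppose that $m:=\sup E>0$. By \eqref{e:decay}, $E<m/2$ outside a compact subset of $\HH$. Let $z_1,\dots,z_q$ be the points of $\NN$ in that set, and put
\[
P:=\epsilon\sum_i\ln\Big|\frac{\zeta-z_i}{\zeta-\bar z_i}\Big|\le0 .
\]
For small $\epsilon>0$, the function $E+P$ attains a maximum $m'>m/2$ at some point $\zeta_*\notin\NN$.

The value $m'$ is not attained in $\Omega$. Otherwise $E+P$ would equal $m'$ on a whole component of $\Omega$. This contradicts \eqref{e:decay}, because every component reaches the real axis. So $\zeta_*$ lies on a crossing circle.

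Near $\zeta_*$ we have $E=\max_JE_J$, where $J$ runs over the classes at $s_*$ and $E_J$ is defined from $\Gamma_J$ as $E$ was from $\Gamma$. Choose $J$ with $E_J(\zeta_*)=E(\zeta_*)$. We claim that there is a subharmonic function $v$ on a full neighborhood of $\zeta_*$ such that $v\le E$ on $\Omega$ and $v(\zeta_*)=E(\zeta_*)$.

If the lines in $J$ all coincide, then their common voltage is affine near $s_*$. So $e$ extends harmonically across the circle on $\Gamma_J$, and we may take $v=E_J$.

Otherwise consider the mean of $e$ over the sheets of $\Gamma_J$,
\[
\bar e=\frac1{|J|}\Big(\sum_{p\in\Gamma_J\text{ over }\zeta}u(p)-y\sum_{j\in J}w_j(s)\Big).
\]
By condition (iii) of Definition~\ref{d:w}, it is harmonic across the circle. It is also uniformly bounded. Hence $v:=\limsup\bar e$ is continuous and subharmonic, and $v\le E_J$ on $\Omega$. By Lemma~\ref{l:tie} and condition (ii), $E_J-v\le C|\xi|^{1/2}$ on $\Omega$ near $\zeta_*$. So $v(\zeta_*)=E_J(\zeta_*)$, and the claim is proved.

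The subharmonic function $v+P$ equals $m'$ at $\zeta_*$ and is less than $m'$ almost everywhere nearby. This contradicts the sub-mean-value inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Lemmas~\ref{l:loc} and \ref{l:limit} give hypothesis (b) of Theorem~\ref{t:rec}. By \eqref{e:ND}, the area of $\{\D<\ee^{-L}\}$ in any compact subset of $\HH\setminus\NN$ tends to zero. Since $T/L\to\infty$, hypothesis (a) holds almost everywhere along a subsequence. Theorem~\ref{t:rec} then gives $\langle B\rangle\to B^*$, and hence $\langle A\rangle=Q-\langle B\rangle\to A^*$. This contradicts the choice of the sequence. \qed

\section{Analysis for an extremely weak seed}\label{s:weak}
Here the branch points are confined to disks too small to affect $u$. To prove Theorem~\ref{t:weak}, consider any sequence with $L/\ln(1/\delta)\to0$ and $T/L\to\infty$. It is enough to verify the hypotheses of Theorem~\ref{t:rec}, along a subsequence, with $w_j\equiv\beta_j$.

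The lines are distinct. So at each $\zeta\in\Omega$, Lemma~\ref{l:loc} eventually bounds $\D(\zeta)$ below by a positive constant. This gives $d\not\equiv0$ and hypothesis (a).

Fix $\epsilon>0$. Let $\mathcal E$ be the set of $\zeta\in\K_\epsilon$ such that
\[
|\theta_j-\theta_k-2\pi\ii n/L|\le2\delta(|a|+|b|)
\]
for some $j\neq k$ and some integer $n$. Only $O(L)$ integers can occur. For each of them, $\zeta(\theta_j-\theta_k-2\pi\ii n/L)$ is a polynomial of degree at most two. Either its quadratic coefficient or its constant coefficient has modulus bounded below. So $\mathcal E$ is covered by at most $CL$ open disks of radius $C\sqrt\delta$ that meet $\K_\epsilon$. Denote their centers by $z_i$.

Off these disks, the $N$ sets in which Lemma~\ref{l:loc} places the multipliers are disjoint. By continuity in $\delta$, each contains exactly one multiplier. The sheets $p_1,\dots,p_N$ are therefore single valued there, and $h(p_j)=y\ell_j(s)+O(\delta)$.

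The functions $e_j:=u(p_j)-y\beta_j$ are bounded and harmonic in $\K_\epsilon$ off the disks. By Lemma~\ref{l:u}, they satisfy $|e_j|\le2K\epsilon+o(1)$ on $\partial\K_\epsilon$. With $R=\operatorname{diam}\K_\epsilon+1$, set
\[
\omega(\zeta):=\frac4{\ln(1/\delta)}\sum_i\ln\frac{R}{|\zeta-z_i|}.
\]
Eventually $\omega\ge0$ on $\K_\epsilon$ and $\omega\ge1$ on the disks. Moreover $\omega$ is harmonic off the disks, and
\[
\int_{\K_\epsilon}\omega\le \frac{CL}{\ln(1/\delta)}\to0 .
\]
The maximum principle gives $|e_j|\le2K\epsilon+o(1)+C\omega$ off the disks. Since $\epsilon$ is arbitrary, $e_j\to0$ locally in measure. So hypothesis (b) holds almost everywhere along a subsequence. \qed

\appendix

\section{Proof of Theorem~\ref{t:rec}}\label{s:rec}
The proof has three steps. We bound the growth of solutions of \eqref{e:lax} by $u$, differentiate this bound at $\zeta=1$, and identify the limit by linear algebra.

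\emph{Step (i).} Let $G=\Psi(x+T,t_0+T)\Psi(x,t_0)^{-1}$. Where $d\ne0$, let $\Pi_p$ be the spectral projector of $M(x,t_0)$ for the multiplier $\rho(p)$. The formula
\[
\Pi_{p_j}=\prod_{k\ne j}\frac{M-\rho_k}{\rho_j-\rho_k}
\]
shows that $d\,\Pi_p$ is holomorphic on $\Gamma$. It is bounded by $\ee^{CL}$ over $\K_\epsilon$, uniformly in $x$ and $t_0$. Thus
\[
F(p):=\ln\|d\,G\Pi_p\|-2Tu(p)
\]
is subharmonic on $\Gamma$.

We estimate $F$ in two ways, using
\[
(\partial_t+\partial_x)\Psi=2bB\Psi,\qquad(\partial_t-\partial_x)\Psi=-2aA\Psi .
\]
The first equation gives $\|G\|\le\ee^{2KTy}$, so $F\le CL+4KTy$. Alternatively, travel from $(x,t_0)$ to $(x+2T,t_0)$ and then along a left-moving characteristic. On the range of $\Pi_p$, the first leg has norm at most $\ee^{2Th(p)+CL}$. The second leg has norm at most $\ee^{2KTsy}$. Hence $F\le CL+4KTsy$ by Lemma~\ref{l:u}.

It follows that $F\le CL+4KT\epsilon$ over $\partial\K_\epsilon$. By the maximum principle, the same holds over $\K_\epsilon$. Since $|d|\ge\ee^{-CL}\D$, we conclude that
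\begin{equation}\label{e:growth}
\ln\|G\Pi_p\|\le2T\big(u(p)+2K\epsilon\big)+CL-\ln\D\qquad\text{over }\K_\epsilon .
\end{equation}

\emph{Step (ii).} Fix $\sigma\in\R$ and $1\le m\le N$, and put $n=\lfloor2\sigma T/L\rfloor$. Define
\[
H_x:=G\,M(x,t_0)^n=\sum_p\rho(p)^n\,G\Pi_p,\qquad
f(\zeta):=\frac1{2TL}\int_0^L\ln\big\|{\textstyle\bigwedge^m}H_x\big\|\dd x .
\]
The function $f$ is subharmonic on $\HH$. By \eqref{e:lax} it satisfies $|f|\le C(1+s)y$, with $C$ depending on $\sigma$. Each $G\Pi_p$ has rank one, so
\[
\big\|{\textstyle\bigwedge^m}H_x\big\|\le\sum_{|S|=m}\ \prod_{p\in S}|\rho(p)|^n\|G\Pi_p\| ,
\]
where $S$ runs over sets of points above $\zeta$. Combine this with \eqref{e:growth} and hypotheses (a) and (b), and let $\epsilon\to0$. We get
\begin{equation}\label{e:upper}
\limsup f(\zeta)\le y\,S_m\big(\diag(w_j(s)+\sigma\ell_j(s))\big)
\end{equation}
almost everywhere. The right-hand side is continuous, so the sub-mean-value inequality and Fatou's lemma extend \eqref{e:upper} to every $\zeta\in\HH$.

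Write $B^\circ=\diag(w_j(1))$, $Q_0=\alpha+\beta$ and $\mu=S_m(B^\circ+\sigma Q_0)$. On the half-circle $|\zeta-1|=r<\frac12$, the right-hand side of \eqref{e:upper} is at most $(\mu+Cr)\operatorname{Im}\zeta$. The subharmonic function $f-(\mu+Cr)\operatorname{Im}\zeta$ vanishes on the diameter of the half-disk. Its positive part tends to zero boundedly on the half-circle. The Poisson kernel of the half-circle at $1+\ii\tau$ is $O(\tau)$ for fixed $r$. Therefore
\begin{equation}\label{e:normal}
f(1+\ii\tau)\le\big(\mu+Cr+o(1)\big)\tau,\qquad\text{uniformly for }0<\tau<r/2 .
\end{equation}

Now fix a term of the sequence and let $\tau\downarrow0$. At $\zeta=1+\ii\tau$ we have $a=\tau$ and $b=\tau+O(\tau^2)$. Hence
\[
H_x=I+\tau\Big(2\int_0^TB(x+t,t_0+t)\dd t+nLQ\Big)+O(\tau^2).
\]
The matrix in parentheses is Hermitian, and its mean over $x$ is $2T\langle B\rangle+nLQ$. Since $S_m$ is convex,
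\[
\lim_{\tau\downarrow0}\frac{f(1+\ii\tau)}{\tau}\ge S_m\Big(\langle B\rangle+\frac{nL}{2T}Q\Big).
\]
Compare this with \eqref{e:normal} and let $r\to0$. Every limit point $\bar B$ of $\langle B\rangle$ then satisfies
\begin{equation}\label{e:major}
S_m(\bar B+\sigma Q_0)\le S_m(B^\circ+\sigma Q_0)\qquad\text{for all $\sigma\in\R$ and $1\le m\le N$.}
\end{equation}

\emph{Step (iii).} Let $P_1,P_2,\dots$ be the spectral projectors of $Q_0$, in decreasing order of eigenvalue. By hypothesis $B^\circ$ is a linear combination of them, and $\tr\bar B=\tr\beta=\tr B^\circ$.

Put $P=P_1+\dots+P_i$. Take $m=\operatorname{rank}P$ in \eqref{e:major} and let $\sigma\to+\infty$. First-order perturbation theory gives $\tr P\bar B\le\tr PB^\circ$. Letting $\sigma\to-\infty$ with $m=N-\operatorname{rank}P$ gives the same inequality for $I-P$. The traces agree, so both inequalities are equalities. Hence $\tr P_i\bar B=\tr P_iB^\circ$ for every $i$, and so $\tr\bar BB^\circ=\tr(B^\circ)^2$.

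For $\sigma=0$, \eqref{e:major} says that the eigenvalues of $\bar B$ are majorized by those of $B^\circ$. Thus $\tr\bar B^2\le\tr(B^\circ)^2$. It follows that $\tr(\bar B-B^\circ)^2\le0$, that is, $\bar B=B^\circ$. \qed

\section{Proof of Lemma~\ref{l:net}}\label{s:net}
List $0$, $1$ and all positive values of $s$ at which distinct lines meet as $0=s_0<s_1<\dots<s_n$. Put $\Delta_i=s_i-s_{i-1}$. Between consecutive values, number the lines by decreasing height. By (ii) and (iii), the voltages are affine on each such interval and constant beyond $s_n$.

Let $W_i\in\R^N$ be the vector of voltages at $s_i$ in this numbering. For $i\ge1$, the numberings on the two sides of $s_i$ differ only within blocks of lines that meet at $s_i$, so $W_i$ is well defined by (ii). Let $\mathsf A_i$ be the operator that averages over each of these blocks of consecutive positions. Then Definition~\ref{d:w} is equivalent to the following system: $W_0$ is the list of the $\beta_j$ in decreasing order, and
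\[
W_i=\mathsf A_i\,\frac{\Delta_{i+1}W_{i-1}+\Delta_iW_{i+1}}{\Delta_i+\Delta_{i+1}}\quad(0<i<n),\qquad
W_n=\mathsf A_nW_{n-1}.
\]

These are fixed-point equations for $(W_1,\dots,W_n)$. Their linear part is substochastic, and from every entry a positive weight reaches level $0$ within $n$ steps. So its $n$th power is a strict contraction in the maximum norm. The solution therefore exists, is unique, and is the limit of the iterates starting from zero. Each $\mathsf A_i$ preserves the cone of nonincreasing vectors. Hence every $W_i$ is nonincreasing, which proves the claim about $B^*$.

The functions $\ell_j-w_j$ also satisfy (ii) and (iii). They vanish at $s=0$ and have slope $\alpha_j$ for large $s$. Their values solve the same system with $W_0=0$ and with last equation $W_n=\mathsf A_n(W_{n-1}+\Delta_n\alpha^\downarrow)$, where $\alpha^\downarrow$ lists the $\alpha_j$ in decreasing order. The same iteration proves the claim about $A^*$. \qed

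\section{Proof of Lemma~\ref{l:gauss}}\label{s:gauss}
The matrix $Z=WM_0$ has density proportional to $\exp(-\tr Z\Sigma Z^*)$, where $\Sigma=(M_0^*M_0)^{-1}$. Use the Schur decomposition $Z=U(\diag(\rho_j)+R)U^*$, with $U$ unitary and $R$ strictly upper triangular. By Ginibre's formula \cite{Gin}, \cite[Section 6.3]{HKPV}, Lebesgue measure becomes a constant times $|\Delta(\rho)|^2\dd\rho\dd R\dd U$. Here $\Delta$ is the Vandermonde determinant and $\dd U$ is Haar measure.

For fixed $U$, the exponent is a sum of positive definite Hermitian forms in the separate rows of $\diag(\rho_j)+R$. Integrating out $R$ shows that the law of the eigenvalues is a mixture, over $U$, of laws with density proportional to
\[
|\Delta(\rho)|^2\prod_j\exp(-|\rho_j|^2/\sigma_j^2).
\]
It suffices to bound the expectation under each such law, uniformly in the $\sigma_j$. We may assume $\sigma_1\ge\dots\ge\sigma_N>0$.

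Let $\rho_j=\sigma_jg_j$, where the $g_j$ are independent standard complex Gaussians. We must bound the ratio
\[
\mathbb{E}\big[|\Delta|^2\D^{-1-\gamma}\big]\big/\,\mathbb{E}|\Delta|^2 .
\]
Distinct monomials are orthogonal, so $\mathbb{E}|\Delta|^2\ge\prod_j\sigma_j^{2(N-j)}$. With $g_*=\max_j|g_j|$, we also have
\[
|\Delta|^2\D^{-1-\gamma}
=\D^{-\gamma}\prod_{j<k}\max(|\rho_j|,|\rho_k|)^2
\le\prod_j\sigma_j^{2(N-j)}\cdot g_*^{(1+\gamma)N(N-1)}\prod_{j<k}\Big|g_j-\frac{\sigma_k}{\sigma_j}g_k\Big|^{-2\gamma}.
\]
Each difference $g_j-(\sigma_k/\sigma_j)g_k$ is a complex Gaussian of variance at least one, so its moment of order $-1$ is bounded. There are at most $N^2$ random factors, and $2\gamma N^2=1$. H\"older's inequality now bounds the ratio by a constant depending only on $N$. \qed

\end{document}
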